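\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Planck scale mass in higher dimensions]{Planck scale equidistribution
of toral Laplace eigenfunctions in higher dimensions}
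\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on the torus of any dimension $d\ge3$, every flat Laplace
eigenfunction equidistributes down to the Planck scale around all centres
outside a set of small measure. This holds although for $d\ge5$ the variance
of the normalised mass can diverge. For arbitrary eigenfunctions we find a
sharp criterion: a limiting distribution of frequencies forces Planck scale
equidistribution if and only if it charges no great subsphere. We also prove
Berry's Gaussian law, and a Central Limit Theorem for the mass, for every flat
eigenfunction after a typical change of signs on a slowly growing number of
sectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M$ be a compact Riemannian $d$-manifold of unit volume, and let
$\phi$ be a real, $L^2$-normalised solution of
\[
\Delta\phi+E\phi=0 .
\]
Such a function oscillates on the Planck scale $E^{-1/2}$. This paper concerns
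the distribution of the mass $\phi^2\,dx$ just above that scale, as
$E\to\infty$.

\subsection{Quantum ergodicity at small scales}

If the geodesic flow is ergodic, then the mass of most eigenfunctions
equidistributes on fixed sets \cite{Sn,Ze,CdV}. Berry's random wave model
\cite{Berry} suggests much more, namely that
\begin{equation}\label{eq:berry}
\frac{1}{\vol B_x(r)}\int_{B_x(r)}\phi(y)^2\,dy\longrightarrow1
\qquad\text{as soon as}\quad rE^{1/2}\to\infty .
\end{equation}
The model also predicts that $\phi$, rescaled around a random point, resembles
the centred Gaussian field on $\R^d$ with covariance
\[
J(y-y')=\int_{\Sc^{d-1}}e(\ip{y-y'}{\xi})\,d\sigma(\xi),
\qquad e(t)=e^{2\pi it},
\]
where $\sigma$ is the uniform probability measure. We call this
\emph{Berry's field}. In negative curvature, \eqref{eq:berry} is known for most
eigenfunctions at logarithmic scales \cite{Han,HR}.

\subsection{Toral Laplace eigenfunctions}

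On $\Tb^d=\R^d/\Z^d$, the real normalised eigenfunctions with $E=4\pi^2n$ are
the sums
\begin{equation}\label{eq:f}
f(x)=\sum_{\lambda\in\Ec_n}c_\lambda e(\ip{x}{\lambda}),\qquad
c_{-\lambda}=\overline{c_\lambda},\qquad\sum_\lambda|c_\lambda|^2=1,
\end{equation}
where $\Ec_n=\{\lambda\in\Z^d:|\lambda|^2=n\}$. We put $N=\#\Ec_n$ and
$\widehat\lambda=\lambda/\sqrt n$. The \emph{spectral measure} of $f$ is the
even probability measure
\[
\mu_f=\sum_{\lambda\in\Ec_n}|c_\lambda|^2\delta_{\widehat\lambda}
\]
on $\Sc^{d-1}$. The class $\Bc_n$ of \emph{Bourgain's eigenfunctions}, or flat
eigenfunctions, consists of those $f$ with $|c_\lambda|=N^{-1/2}$ for all
$\lambda$.

Lester and Rudnick \cite{LR} proved \eqref{eq:berry}, uniformly in $x$, for most
elements of any orthonormal basis when $r>n^{-1/(2(d-1))+o(1)}$. For $d\ge3$
this is far above the Planck scale, and a construction of Bourgain in the same
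paper shows that eigenfunctions can violate \eqref{eq:berry} below it. In fact,
the eigenfunction with equal coefficients has a peak of height $\sqrt N$ at the
origin, so any result near the Planck scale must allow exceptional centres.

\subsection{Drawing the centre at random}

We regard $f$ as a periodic function on $\R^d$ and set
\[
M_{f,r}(x)=\frac1{\vol B_x(r)}\int_{B_x(r)}f(y)^2\,dy,\qquad
D_{f,r}(x)=\sup_{\rho\ge r}|M_{f,\rho}(x)-1|,\qquad T=r\sqrt n .
\]
The centre $x$ is drawn uniformly from $\Tb^d$.

This point of view was introduced for $d=2$ by Granville and Wigman \cite{GW}.
Wigman and Yesha \cite{WY} found the asymptotic variance of $M_{f,r}$ for
$f\in\Bc_n$ when $d=2$ and $n$ is generic, and when $d=3$. In both cases it
follows that $M_{f,r}\to1$ in probability as $T\to\infty$. For $d=2$ they also
proved that the standardised moments are asymptotically Gaussian. Sartori
\cite{Sartori} then classified the limit laws of the Planck scale mass for
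$d=2$, using Bourgain's de-randomisation \cite{Bourgain}.

These works compute moments by counting the solutions of
$\lambda_1+\dots+\lambda_l=0$ in $\Ec_n$. On circles the counting problem has
seen much recent progress, see for instance \cite{CDW,XZ}. In higher dimensions
the approach meets an obstruction: the high moments of $M_{f,r}$ can diverge for
every $d\ge3$, and for $d\ge5$ so can the variance
(Proposition~\ref{prop:moments}). We know of no earlier result on Planck scale
equidistribution for all flat eigenfunctions in any dimension $d\ge4$.

\subsection{Statement of the main results: Bourgain's eigenfunctions}

From now on $d\ge3$. We call $n\ge1$ \emph{admissible} if
$n\not\equiv0,4,7\pmod 8$ for $d=3$, and if $4\nmid n$ for $d=4$. For $d\ge5$
every $n$ is admissible. The constant $\eta=\eta(d)>0$ below is the saving in
the equidistribution of lattice points on spheres, see \eqref{eq:disc}.

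\begin{theorem}[Planck scale equidistribution]\label{thm:flat}
Let $0<\theta<2/(d+1)$. For every admissible $n$, every $f\in\Bc_n$ and every
$r\ge n^{-1/2}$,
\[
\int_{\Tb^d}D_{f,r}(x)\,dx\ll_{d,\theta}\big(T^{-1}+n^{-\eta}\big)^{\theta}.
\]
\end{theorem}

Thus, if $n\to\infty$ and $T\to\infty$ arbitrarily slowly, then outside a set of
centres of measure $o(1)$ the convergence \eqref{eq:berry} holds simultaneously
for all radii at least $r$.

To describe the fluctuations we need a definition. For $0<\delta<1$, a
\emph{$\delta$-partition} is a finite partition of $\Sc^{d-1}$ into cells $\tau$
of diameter at most $\delta$ that is invariant under $\tau\mapsto-\tau$. Its
\emph{sectors} are the sets $\tau\cup-\tau$. There are $\delta$-partitions with
$O(\delta^{1-d})$ sectors. Let $f_j$ be the part of the sum \eqref{eq:f} with
$\widehat\lambda$ in the $j$-th sector. For a vector of signs $s=(s_j)$ put
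\[
f^s=\sum_js_jf_j .
\]
If $f\in\Bc_n$, then $f^s\in\Bc_n$. With $v_d$ the volume of the unit ball in
$\R^d$, let
\[
\kappa_d=\frac{16\,v_{d-1}}{d(d+1)\,v_d^3}.
\]

\begin{theorem}[Gaussian laws up to signs on sectors]\label{thm:clt}
Let $n\to\infty$ through admissible values. For each $n$ take any $f\in\Bc_n$
and any $\delta$-partition, where $\delta=\delta(n)\to0$ arbitrarily slowly.
Each of the following assertions holds for all choices of $s\in\Gc_n$, where
$\Gc_n$ is a set containing a proportion $1-o(1)$ of the sign vectors.
\begin{enumerate}
\item The random field $y\mapsto f^s(x+y/\sqrt n)$ converges in law to Berry's
field in $C^\infty(\R^d)$.
\item Let $r=r(n)$ satisfy $T\to\infty$ and
\begin{equation}\label{eq:range}
T^{2d^2}(\delta+n^{-\eta})\to0 .
\end{equation}
Then
\[
\frac{M_{f^s,r}-1}{\sqrt{\kappa_dT^{1-d}}}\longrightarrow N(0,1)
\]
in law. For $d=3$ the condition \eqref{eq:range} may be relaxed to
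\begin{equation}\label{eq:range3}
T^2(\delta^2+n^{-\eta})\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

Since $v_2^2\kappa_2=16/(3\pi)$ and $v_3^2\kappa_3=1$, the normalisation agrees
with the variances computed in \cite{WY}. The eigenfunction $f$ is arbitrary,
and the number of signs may grow as slowly as we please.

We do not prove Theorem~\ref{thm:clt} for a prescribed $s$. In particular, the
Central Limit Theorem for \emph{every} $f\in\Bc_n$ is not established here, even
for $d=3$. The analytic tools below do not distinguish the sphere from the
paraboloid, and quadratic Weyl sums have a non-Gaussian limit law
\cite{Marklof}.

\subsection{Statement of the main results: arbitrary eigenfunctions}

Theorem~\ref{thm:flat} is a special case of an inequality valid for every
eigenfunction at every energy level (Theorem~\ref{thm:general}). That inequality
yields the following criterion, which assumes neither flatness nor any rate of
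convergence.

\begin{theorem}[Criterion for Planck scale equidistribution]\label{thm:criterion}
For an even probability measure $\mu$ on $\Sc^{d-1}$, the following are
equivalent.
\begin{enumerate}
\item $\mu(u^\perp)=0$ for every unit vector $u$.
\item Along every sequence of eigenfunctions \eqref{eq:f} and radii with
$n\to\infty$, $\mu_f\to\mu$ weakly and $T\to\infty$, we have $D_{f,r}\to0$ in
probability.
\item Along every such sequence, $M_{f,r}\to1$ in probability.
\end{enumerate}
\end{theorem}

Taking $\mu=\sigma$, we see that on the torus macroscopic equidistribution in
phase space already implies equidistribution at the Planck scale around most
centres.

The last result shows why Theorem~\ref{thm:flat} cannot be obtained by
estimating the variance when $d\ge5$. It also shows that the Gaussian moments of
\cite{WY} do not extend to all of $\Bc_n$ for any $d\ge3$.

\begin{proposition}[Divergence of moments]\label{prop:moments}
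Let $f=N^{-1/2}\sum_{\lambda\in\Ec_n}e(\ip x\lambda)$, where $n\to\infty$
through admissible values, and let $1\le T\le n^{o(1)}$. Then
$\E|M_{f,r}-1|^k\to\infty$ for every $k>d/(d-2)$.
\end{proposition}

\subsection{Outline of the paper}

Section~\ref{sec:general} records the results that we quote, and states
Theorem~\ref{thm:general} with some examples. Section~\ref{sec:notation} collects
the notation. We prove Theorem~\ref{thm:general} in
section~\ref{sec:proofgeneral} and Theorem~\ref{thm:clt} in
section~\ref{sec:proofclt}. Theorem~\ref{thm:criterion} and
Proposition~\ref{prop:moments} are proved in section~\ref{sec:proofcriterion},
and the auxiliary lemmas in section~\ref{sec:aux}.

\section{On Theorem \ref{thm:flat}: an inequality for every eigenfunction}
\label{sec:general}

\subsection{Lattice points on spheres}

Let
\[
\Delta_d(n)=\sup_{\mathcal C}\Big|\frac1N\#\{\lambda\in\Ec_n:
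\widehat\lambda\in\mathcal C\}-\sigma(\mathcal C)\Big|,
\]
where $\mathcal C$ runs over spherical caps. There is $\eta=\eta(d)>0$, which we
take smaller than $1/8$, such that for admissible $n$
\begin{equation}\label{eq:disc}
N=n^{d/2-1+o(1)},\qquad\Delta_d(n)\ll n^{-\eta}.
\end{equation}
See \cite{Duke,BRS} for $d=3$, and \cite[Chapter 11]{Iwaniec} and \cite{Magyar}
for $d\ge4$. Integration by parts in the variable $\ip{\xi}{y}/|y|$ then gives,
for $f\in\Bc_n$,
\begin{equation}\label{eq:cov}
\int_{\Tb^d}f(x)f(x+y/\sqrt n)\,dx=\int e(\ip y\xi)\,d\mu_f(\xi)
=J(y)+O(|y|n^{-\eta}).
\end{equation}

For the range \eqref{eq:range3} we also use a theorem of Benatar and Maffucci
\cite{BM}. It states that for $d=3$, all but $O_\epsilon(N^{7/4+\epsilon})$ of
the solutions of $\lambda_1+\dots+\lambda_4=0$ in $\Ec_n$ consist of two
antipodal pairs.

\subsection{Discrete restriction without loss}

Our main analytic input is the recent removal of the $\epsilon$-loss from the
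decoupling theorem of Bourgain and Demeter \cite{BD}, below the critical
exponent. We need only the following discrete consequence for the sphere.

\begin{theorem}[\cite{LD}]\label{thm:lossless}
Let $2\le p<2(d+1)/(d-1)$. For all $n$ and all complex $a_\lambda$,
\begin{equation}\label{eq:lossless}
\Big\|\sum_{\lambda\in\Ec_n}a_\lambda e(\ip x\lambda)\Big\|_{L^p(\Tb^d)}
\ll_{d,p}\Big(\sum_{\lambda\in\Ec_n}|a_\lambda|^2\Big)^{1/2}.
\end{equation}
\end{theorem}

This follows from $\ell^2$ decoupling with a scale-independent constant in the
usual way: one multiplies by a widely dilated bump function and takes caps small
enough to separate the frequencies. With \cite{BD} in place of \cite{LD}, our
proofs give Theorems \ref{thm:flat} and \ref{thm:general} with an extra factor
$n^\epsilon$. This still reaches $r=n^{-1/2+o(1)}$ in Theorem~\ref{thm:flat}.

\subsection{A more general version of Theorem \ref{thm:flat}}

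\begin{definition}
For $f$ as in \eqref{eq:f} and $\delta>0$, let
\[
\omega_f(\delta)=\sup_{|u|=1}\mu_f\{\xi:|\ip\xi u|\le\delta\}.
\]
This is the largest spectral mass in a band of half-width $\delta$ around a
great subsphere.
\end{definition}

The following doubling property is proved in section~\ref{sec:aux}.

\begin{lemma}\label{lem:doubling}
For $\delta>0$ and $K\ge1$ we have $\omega_f(K\delta)\ll_dK\omega_f(\delta)$.
\end{lemma}

Throughout the paper, $q$ and $\theta$ denote exponents with
\begin{equation}\label{eq:exponents}
1<q<\frac{d+1}{d-1},\qquad0<\theta<1-\frac1q .
\end{equation}
In particular $q<2$, and \eqref{eq:lossless} applies with $p=2q$.

\begin{theorem}\label{thm:general}
For every $n\ge1$, every $f$ as in \eqref{eq:f}, every $r\ge n^{-1/2}$ and every
$z\in\R^d$,
\[
\bigg\|\sup_{\rho\ge r}\Big|\frac1{\vol B_x(\rho)}\int_{B_x(\rho)}f(y)f(y+z)\,dy
-\int_{\Tb^d}f(y)f(y+z)\,dy\Big|\bigg\|_{L^q_x(\Tb^d)}\ll\omega_f(1/T)^\theta .
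\]
In particular $\|D_{f,r}\|_q\ll\omega_f(1/T)^\theta$. The implied constants
depend only on $d$, $q$ and $\theta$.
\end{theorem}

The idea is as follows. A short chord of the sphere near $\xi$ is almost
orthogonal to $\xi$. Hence a low frequency $k$ of $f^2$ receives contributions
only from a thin band around $k^\perp$. This gives a gain in $L^2$, where we have
no a priori bound. Interpolation transfers part of the gain to $L^q$, where
\eqref{eq:lossless} supplies one.

This is the mechanism of the velocity averaging lemma of Golse, Lions, Perthame
and Sentis \cite{GLPS}. Semiclassical versions of that lemma for the Wigner
equation are studied in \cite{GM}. The same geometry of chords underlies the
high--low method \cite{GMW}.

\subsection{Some examples of application of Theorem \ref{thm:general}}

\begin{example}[Bourgain's eigenfunctions]
A band is the difference of two caps. So for admissible $n$ and $f\in\Bc_n$,
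\begin{equation}\label{eq:omegaflat}
\omega_f(\delta)\ll\delta+n^{-\eta}.
\end{equation}
Every $\theta\in(0,2/(d+1))$ satisfies \eqref{eq:exponents} for some $q$. Hence
Theorem~\ref{thm:general} implies Theorem~\ref{thm:flat}. If we only know that
$|c_\lambda|^2\le A/N$, the same bound holds with an extra factor $A^\theta$.
\end{example}

\begin{example}[Berry's autocorrelation]
Suppose that $\mu_f\to\sigma$ and $T\to\infty$, so that $\omega_f(1/T)\to0$.
Taking $z=w/\sqrt n$ with $w$ fixed, we obtain
\[
\frac1{\vol B_x(r)}\int_{B_x(r)}f(y)f(y+w/\sqrt n)\,dy\longrightarrow J(w)
\]
in probability. This is the local autocorrelation predicted in \cite{Berry}.
\end{example}

\begin{example}[Small and great subspheres]
Let $f(x)=\sqrt2\,g(x_1,\dots,x_{d-1})\cos(2\pi mx_d)$, where $m\ge1$ and the
spectral measure of the eigenfunction $g$ tends to the uniform measure on
$\Sc^{d-2}$. Suppose that $m/\sqrt n\to a$. If $0<a<1$, the limit of $\mu_f$ is
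singular but charges no great subsphere, and $f$ equidistributes at the Planck
scale. If $a=0$, equidistribution fails at $r=1/(10m)$.
\end{example}

\section{Notation}\label{sec:notation}

Besides the symbols defined above, we use the following.

\medskip\noindent
$R=\sqrt n$: the radius of the sphere containing $\Ec_n$, so that $T=rR$.

\smallskip\noindent
$\|\cdot\|_p$: the norm of $L^p(\Tb^d)$. The \emph{spectrum} of a trigonometric
polynomial is its set of frequencies.

\smallskip\noindent
$f_\tau$: the part of the sum \eqref{eq:f} with $\widehat\lambda\in\tau$. By
\eqref{eq:lossless},
\begin{equation}\label{eq:piece}
\|f_\tau\|_{2q}^2\ll\mu_f(\tau)\qquad\text{for every set }\tau .
\end{equation}

\noindent
$P_H$: the Fourier multiplier with symbol $\chi(k/H)$, where $\chi$ is a fixed
smooth function, equal to $1$ for $|k|\le1/2$ and to $0$ for $|k|\ge1$. It is
bounded on $L^q$ uniformly in $H$.

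\smallskip\noindent
$K_\rho=\mathbf 1_{B_0(\rho)}/\vol B_0(\rho)$, so that
$M_{f,\rho}=K_\rho*f^2$. Convolutions are taken on $\R^d$.

\smallskip\noindent
$\mathfrak Mv=\sup_{\rho>0}K_\rho*|v|$: the Hardy--Littlewood maximal function.

\smallskip\noindent
$\|\cdot\|_{\HS}$, $\|\cdot\|_{\op}$: the Hilbert--Schmidt and operator norms.

\smallskip\noindent
$O_P$, $o_P$: bounds in probability with respect to the random centres.

\section{Proof of Theorem \ref{thm:general}: equidistribution}
\label{sec:proofgeneral}

\subsection{Reduction to the low frequencies}

Put $g=f(\cdot+z)$, so that $\mu_g=\mu_f$, and let
\[
U=fg-\int_{\Tb^d}fg .
\]
We have to bound $\sup_{\rho\ge r}|K_\rho*U|$. The main step is the following
estimate, proved in section~\ref{sec:prooflow}.

\begin{proposition}\label{prop:low}
For every $\delta>0$ we have $\|P_{\delta R}U\|_q\ll\omega_f(\delta)^\theta$.
\end{proposition}

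The boundary of the ball is handled by a lemma proved in section~\ref{sec:aux}.

\begin{lemma}\label{lem:maximal}
Let $1<a<\infty$ and $\rho H\ge1$. If a trigonometric polynomial $v$ has
spectrum in $\{H/4\le|k|\le H\}$, then pointwise
\[
|K_\rho*v|\ll_d(\rho H)^{-(1-1/a)}\big(\mathfrak M|v|^a\big)^{1/a}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:low}]
Let $H_j=2^j/r=(2^j/T)R$. Write $U$ as the finite sum $\sum_{j\ge0}U_j$, where
\[
U_0=P_{H_0}U,\qquad U_j=(P_{H_j}-P_{H_{j-1}})U\quad(j\ge1).
\]
Proposition~\ref{prop:low} and Lemma~\ref{lem:doubling} give
\[
\|U_j\|_q\ll\omega_f(2^j/T)^\theta\ll2^{j\theta}\omega_f(1/T)^\theta .
\]
By \eqref{eq:exponents} we may choose $a\in(1,q)$ with $1-1/a>\theta$. Then
\[
\sup_{\rho\ge r}|K_\rho*U_j|\ll2^{-j(1-1/a)}\big(\mathfrak M|U_j|^a\big)^{1/a},
\]
by Lemma~\ref{lem:maximal} for $j\ge1$, and by H\"older's inequality for $j=0$.
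Since $\mathfrak M$ is bounded on $L^{q/a}(\Tb^d)$,
\[
\Big\|\sup_{\rho\ge r}|K_\rho*U|\Big\|_q
\ll\sum_{j\ge0}2^{-j(1-1/a-\theta)}\omega_f(1/T)^\theta
\ll\omega_f(1/T)^\theta .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}\label{sec:prooflow}

We use the following averaging lemma, also proved in section~\ref{sec:aux}.

\begin{lemma}\label{lem:averaging}
Let $\tau$ range over a finite set. For each $\tau$, let $w_\tau>0$ be a weight,
let $\Gamma_\tau\subseteq\R^d$ be a Boolean combination of at most $m$ affine
half-spaces, and let $h_\tau$ be a trigonometric polynomial with spectrum in
$\Gamma_\tau$. Suppose that $\sum_\tau w_\tau\le1$ and $\|h_\tau\|_q\le w_\tau$.
Then
\[
\Big\|\sum_\tau h_\tau\Big\|_q\ll_{m,q,\theta}\Omega^\theta,\qquad\text{where}
\quad\Omega=\max_{k\in\Z^d}\sum_{\tau:\,k\in\Gamma_\tau}w_\tau .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:low} assuming Lemma \ref{lem:averaging}]
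Tile $\R^d$ by a grid of half-open cubes of side $\delta$, and let $\tau$ range
over the cubes with $\mu_f(\tau)>0$. Choose $\xi_\tau\in\tau\cap\Sc^{d-1}$, and
let $\tau^*$ be the concentric half-open cube of side $3\delta$.

If $\widehat\lambda\in\tau$ and $|\lambda-\lambda'|\le\delta R$, then
$\widehat{\lambda'}\in\tau^*$. Since $g=\overline g$, it follows that
\begin{equation}\label{eq:lowsum}
P_{\delta R}U=P_{\delta R}\sum_\tau h_\tau,\qquad
h_\tau=f_\tau\overline{g_{\tau^*}}-\int_{\Tb^d}f_\tau\overline{g_{\tau^*}} .
\end{equation}
Put $w_\tau=3^{-d}\mu_f(\tau^*)$. Each point lies in at most $3^d$ of the cubes
$\tau^*$, so $\sum_\tau w_\tau\le1$. By \eqref{eq:piece},
\[
\|h_\tau\|_q\le2\|f_\tau\|_{2q}\|g_{\tau^*}\|_{2q}\ll w_\tau .
\]

Every frequency of $h_\tau$ has the form $k=\lambda-\lambda'\ne0$ with
$\widehat\lambda,\widehat{\lambda'}\in\tau^*$. As
$\ip k{\lambda+\lambda'}=|\lambda|^2-|\lambda'|^2=0$, we have
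\begin{equation}\label{eq:chord}
|\ip k{\xi_\tau}|=\Big|\Big\langle k,\,\xi_\tau-
\frac{\widehat\lambda+\widehat{\lambda'}}2\Big\rangle\Big|
\le3\sqrt d\,\delta|k| .
\end{equation}
Writing $|k|_1=\sum_i|k_i|$, we see that the spectrum of $h_\tau$ lies in
\begin{equation}\label{eq:Gamma}
\Gamma_\tau=\{k\ne0:|\ip k{\xi_\tau}|\le3\sqrt d\,\delta|k|_1\}.
\end{equation}
This set is a Boolean combination of $O_d(1)$ half-spaces, because $|k|_1$ is
the maximum of $2^d$ linear forms.

If $k\in\Gamma_\tau$ and $u=k/|k|$, then $|\ip u{\xi_\tau}|\le3d\delta$, and so
$|\ip u\xi|\le6d\delta$ for all $\xi\in\tau^*$. Therefore
\[
\sum_{\tau:\,k\in\Gamma_\tau}w_\tau\le\omega_f(6d\delta)\ll\omega_f(\delta).
\]
Lemma~\ref{lem:averaging} now gives
$\|\sum_\tau h_\tau\|_q\ll\omega_f(\delta)^\theta$, and the proposition follows
from \eqref{eq:lowsum}.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}: Gaussian laws}\label{sec:proofclt}

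The decomposition into sectors goes back to Bourgain \cite{Bourgain}. To pass
from an average over $s$ to a typical $s$ we use two independent centres, as in
the work of Diaconis and Freedman \cite{DF}.

\subsection{The covariance at a fixed centre}

When $x$ is fixed and $s$ is uniformly random, the covariance of $f^s(x)$ and
$f^s(x+z)$ is $\sum_jf_j(x)f_j(x+z)$. We first show that this hardly depends on
$x$.

\begin{proposition}\label{prop:square}
For every $f$ as in \eqref{eq:f}, every $\delta$-partition and every $z\in\R^d$,
\[
\Big\|\sum_jf_j(\cdot)f_j(\cdot+z)-\int_{\Tb^d}f(y)f(y+z)\,dy\Big\|_q
\ll\omega_f(\delta)^\theta .
\]
\end{proposition}

\begin{proof}
Let $g=f(\cdot+z)$. Let $\tau$ range over the cells with
$w_\tau:=\mu_f(\tau)>0$, and choose $\xi_\tau\in\tau$. Since
$g_{-\tau}=\overline{g_\tau}$,
\[
\sum_jf_jg_j-\int fg=\sum_\tau\Big(f_\tau\overline{g_\tau}
-\int f_\tau\overline{g_\tau}\Big)+\sum_\tau f_\tau g_\tau .
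\]
By \eqref{eq:piece}, each summand on the right has $L^q$-norm $O(w_\tau)$.

The frequencies in the first sum satisfy \eqref{eq:chord}. So
Lemma~\ref{lem:averaging} applies with the sets \eqref{eq:Gamma}, and
$\Omega\ll\omega_f(\delta)$ as before.

In the second sum, the spectrum of $f_\tau g_\tau$ lies in the closed cube with
centre $2R\xi_\tau$ and side $4\delta R$. The cells whose cubes contain a given
$k$ all lie within $O(\delta)$ of $k/(2R)$. Hence they lie in a band of
half-width $O(\delta)$ around a great subsphere. Thus Lemma~\ref{lem:averaging}
applies again with $\Omega\ll\omega_f(\delta)$.
\end{proof}

For the rest of this section $f\in\Bc_n$. We fix $q$ with
$d/(d-1)<q<(d+1)/(d-1)$, which allows us to take $\theta=1/d$. Put
$\beta=\delta+n^{-\eta}$ and $m_j=\|f_j\|_2^2$. A sector lies in a band of
half-width $\delta$, so \eqref{eq:omegaflat} gives $\max_jm_j\ll\beta$. Since
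$\sum_jm_j=1$, this and \eqref{eq:piece} yield
\begin{equation}\label{eq:small}
\sum_jm_j^2\ll\beta,\qquad\sum_j\|f_j\|_{2q}^{2q}\ll\beta^{q-1}.
\end{equation}
Define
\[
u_j^x(y)=f_j(x+y/R),\qquad W_x(y,y')=\sum_ju_j^x(y)u_j^x(y')-J(y-y').
\]
By Proposition~\ref{prop:square}, \eqref{eq:omegaflat} and \eqref{eq:cov},
\begin{equation}\label{eq:W}
\E_x|W_x(y,y')|\ll\beta^{1/d}+|y-y'|\,n^{-\eta}.
\end{equation}
We write $x'$ for an independent copy of $x$.

\subsection{Proof of Theorem \ref{thm:clt}, part 1}

Fix points $y_1,\dots,y_l\in\R^d$ and real numbers $t_1,\dots,t_l$. Put
\[
b_j(x)=\sum_it_iu_j^x(y_i),\qquad v=\sum_{i,i'}t_it_{i'}J(y_i-y_{i'}).
\]
We claim that, in probability,
\begin{equation}\label{eq:b}
\sum_jb_j(x)^2\to v,\qquad\max_j|b_j(x)|\to0,\qquad\sum_jb_j(x)b_j(x')\to0 .
\end{equation}
The first limit follows from \eqref{eq:W}, and the second from the second bound
in \eqref{eq:small}. The $b_j$ are orthogonal, so the third sum has second moment
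$\sum_j\|b_j\|_2^4\ll\beta$.

Consider the joint characteristic function
$\varphi_s=\E_x\exp(i\sum_js_jb_j(x))$. By \eqref{eq:b} and bounded convergence,
\begin{align*}
\E_s\varphi_s&=\E_x\prod_j\cos b_j(x)\to e^{-v/2},\\
\E_s|\varphi_s|^2&=\E_{x,x'}\prod_j\cos\big(b_j(x)-b_j(x')\big)\to e^{-v}.
\end{align*}
Hence $\E_s|\varphi_s-e^{-v/2}|^2\to0$. A diagonal argument gives sets $\Gc_n$,
of proportion $1-o(1)$, along which $\varphi_s\to e^{-v/2}$ for all rational
choices of the $y_i$ and $t_i$.

Every derivative of $y\mapsto f^s(x+y/R)$ has second moment bounded uniformly in
$n$, $s$ and $y$. By the Sobolev embedding, these fields are therefore tight in
$C^\infty(\R^d)$. Any limit point has the finite-dimensional distributions of
Berry's field at rational points, and so it is Berry's field. \qed

\subsection{Proof of Theorem \ref{thm:clt}, part 2}

Let $\mathcal H$ be the real $L^2$ space of the ball $B_0(T)$ with normalised
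Lebesgue measure, and put $V=\kappa_dT^{1-d}$. Let $C$ be the operator on
$\mathcal H$ with kernel $J(y-y')$. The next lemma is proved in
section~\ref{sec:aux}.

\begin{lemma}\label{lem:C}
As $T\to\infty$ we have $2\|C\|_{\HS}^2\sim V$ and $\|C\|_{\op}=o(\sqrt V)$.
\end{lemma}

We also use the Central Limit Theorem for quadratic forms, see \cite{deJong} or
\cite[Proposition 3.1]{Chatterjee}. It states that if $A$ runs through real
symmetric matrices with zero diagonal, and $s$ is a uniformly random vector of
signs, then
\begin{equation}\label{eq:dejong}
\|A\|_{\op}\to0,\quad2\|A\|_{\HS}^2\to v>0\qquad\Longrightarrow\qquad
\ip{As}s\to N(0,v)\ \text{in law}.
\end{equation}

Let $G(x)$ be the Gram matrix of the vectors $u_j^x\in\mathcal H$, and let
$G^\circ(x)$ be the same matrix with its diagonal set to zero. Then
\begin{equation}\label{eq:quadratic}
M_{f^s,r}(x)=\Big\|\sum_js_ju_j^x\Big\|_{\mathcal H}^2
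=\tr G(x)+\ip{G^\circ(x)s}s .
\end{equation}
The matrix $G(x)$ has the same non-zero eigenvalues as the operator $C_x$ on
$\mathcal H$ with kernel $\sum_ju_j^x(y)u_j^x(y')$. We shall prove that
\begin{equation}\label{eq:four}
\begin{aligned}
\tr G(x)-1&=o_P(\sqrt V),&\qquad\|C_x-C\|_{\HS}^2&=o_P(V),\\
\sum_jG_{jj}(x)^2&=o_P(V),&\tr\big(G(x)G(x')\big)&=o_P(V).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}, part 2, assuming \eqref{eq:four}]
Lemma~\ref{lem:C} and the last three estimates in \eqref{eq:four} give
\begin{gather*}
2\|G^\circ(x)\|_{\HS}^2=V+o_P(V),\qquad\|G^\circ(x)\|_{\op}=o_P(\sqrt V),\\
2\|G^\circ(x)-G^\circ(x')\|_{\HS}^2=2V+o_P(V).
\end{gather*}
Let $\varphi_s(t)$ be the characteristic function of
$(M_{f^s,r}(x)-1)/\sqrt V$, with $s$ fixed and $x$ random. Apply
\eqref{eq:dejong} to the matrices $G^\circ(x)/\sqrt V$ and
$(G^\circ(x)-G^\circ(x'))/\sqrt V$, conditionally on $x$ and $x'$. Together with
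\eqref{eq:quadratic}, the first estimate in \eqref{eq:four} and bounded
convergence, this gives
\[
\E_s\varphi_s(t)\to e^{-t^2/2},\qquad\E_s|\varphi_s(t)|^2\to e^{-t^2}
\]
for every real $t$. Consequently
\[
\E_s\int_\R|\varphi_s(t)-e^{-t^2/2}|^2e^{-t^2}\,dt\to0 .
\]
By Markov's inequality, the integral tends to zero uniformly on a set $\Gc_n$ of
proportion $1-o(1)$. Such convergence of characteristic functions implies
convergence in law.
\end{proof}

\begin{proof}[Proof of \eqref{eq:four} under \eqref{eq:range}]
The hypothesis says that $\beta^{1/d}=o(T^{-2d})$. The quantity $\tr G(x)-1$ is
the average of $W_x(y,y)$ over $B_0(T)$. By \eqref{eq:W} it is
$O_P(\beta^{1/d})$, which proves the first estimate.

For the second, the Sobolev inequality on unit balls gives
\[
\E_x\sup_{|y|\le T}\sum_ju_j^x(y)^2\ll\sum_{|\alpha|\le d}\int_{B_0(T+1)}
\sum_j\E_x\big(\partial^\alpha u_j^x(y)\big)^2\,dy\ll T^d .
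\]
So $\sup|W_x|=O_P(T^d)$ on $B_0(T)\times B_0(T)$, by the Cauchy--Schwarz
inequality. By \eqref{eq:W}, the average of $|W_x|$ over the same set is
$O_P(T\beta^{1/d})$. Since $W_x$ is the kernel of $C_x-C$,
\[
\|C_x-C\|_{\HS}^2=O_P(T^{d+1}\beta^{1/d})=o_P(V).
\]

For the third, $q<2$, Jensen's inequality and \eqref{eq:small} give
\[
\E_x\Big(\sum_jG_{jj}(x)^2\Big)^{q/2}\le\sum_j\E_xG_{jj}(x)^q
\le\sum_j\|f_j\|_{2q}^{2q}\ll\beta^{q-1}.
\]
Hence $\sum_jG_{jj}(x)^2=O_P(\beta^{2/d})=o_P(V)$.

Finally, $\tr(G(x)G(x'))\ge0$, since both matrices are positive semidefinite.
The $f_j$ are orthogonal, so
\begin{equation}\label{eq:cross}
\E_{x,x'}\tr\big(G(x)G(x')\big)=\sum_{i,j}\big(\E_xG_{ij}(x)\big)^2=\sum_jm_j^2 .
\end{equation}
By \eqref{eq:small} this is $O(\beta)=o(V)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:four} for $d=3$ under \eqref{eq:range3}]
Put $\gamma=\delta^2+n^{-\eta}$, so that $\gamma=o(V)$. A sector lies in two caps
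of radius $\delta$, and therefore $\sum_jm_j^2\le\max_jm_j\ll\gamma$.

The variance of $\sum_ju_j^x(y)u_j^x(y')$ is a sum of terms of modulus $N^{-2}$.
They are indexed by the solutions of $\lambda_1+\dots+\lambda_4=0$ in which
$\lambda_1+\lambda_2\ne0$ and each of the pairs
$\{\widehat{\lambda_1},\widehat{\lambda_2}\}$ and
$\{\widehat{\lambda_3},\widehat{\lambda_4}\}$ lies in a single sector. The
solutions made of antipodal pairs contribute at most $2\sum_jm_j^2$. By
\cite{BM}, the others contribute $O(N^{-1/4+\epsilon})=O(n^{-\eta})$. With
\eqref{eq:cov} we obtain
\[
\E_xW_x(y,y')^2\ll\gamma+T^2n^{-2\eta}\ll\gamma\qquad(y,y'\in B_0(T)),
\]
which gives the first two estimates. The same count shows that
\[
\E_x\sum_jG_{jj}(x)^2\le\sum_j\|f_j\|_4^4\le3\sum_jm_j^2+O(n^{-\eta})\ll\gamma .
\]
This is the third estimate, and the fourth follows from \eqref{eq:cross}.
\end{proof}

\section{Proofs of Theorem \ref{thm:criterion} and Proposition \ref{prop:moments}}
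\label{sec:proofcriterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (1), and take a sequence as in (2). By Theorem~\ref{thm:general} it is
enough to show that $\omega_f(1/T)\to0$. If this fails, then along a subsequence
there are bands of half-width $1/T$ and $\mu_f$-mass at least $c>0$, whose
normals converge to some $u$. Weak convergence gives
$\mu\{\xi:|\ip\xi u|\le\epsilon\}\ge c$ for every $\epsilon>0$. Then
$\mu(u^\perp)\ge c$, contrary to (1). So (1) implies (2), and clearly (2)
implies (3).

Suppose now that $a=\mu(u^\perp)>0$ for some $u$. We construct a sequence that
violates (3). Rational points are dense on $\Sc^{d-1}$, so there are rational
unit vectors $u_l\to u$. Rational points are also dense on
$\Sc^{d-1}\cap u_l^\perp$, because a rational reflection takes the last
coordinate vector to $u_l$. Hence we can choose even, finitely supported
measures $\alpha_l$ and $\nu_l$, of masses $a$ and $1-a$, such that:
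\begin{itemize}
\item $\alpha_l$ is carried by rational points of $\Sc^{d-1}\cap u_l^\perp$, and
$\alpha_l\to\mu|_{u^\perp}$;
\item $\nu_l$ is carried by rational points of $\Sc^{d-1}$, and
$\nu_l\to\mu-\mu|_{u^\perp}$.
\end{itemize}
Let $t_l=2l/(l^2+1)$ for $l\ge2$, so that $\sqrt{1-t_l^2}$ is rational. Define
\[
\Phi_\pm(\xi)=\sqrt{1-t_l^2}\,\xi\pm t_lu_l,\qquad
\mu_l=\nu_l+\tfrac12(\Phi_+)_*\alpha_l+\tfrac12(\Phi_-)_*\alpha_l .
\]
Then $\mu_l$ is an even probability measure on finitely many rational points of
$\Sc^{d-1}$, and $\mu_l\to\mu$.

Let $R\ge l$ be a common denominator of these points, and put $n=R^2$. Let $f$
be the eigenfunction with $c_\lambda=\mu_l(\{\lambda/R\})^{1/2}$, so that
$\mu_f=\mu_l$. For every atom $\xi$ of $\alpha_l$, the lattice points
$R\Phi_+(\xi)$ and $R\Phi_-(\xi)$ differ by the same non-zero vector
$k=2Rt_lu_l$. All coefficients are non-negative, so the $k$-th Fourier
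coefficient of $f^2$ is at least $a/2$.

Take $r=1/(10|k|)$. Then $T=1/(20t_l)\to\infty$ and
$\widehat{K_r}(k)\ge\cos(\pi/5)\ge1/2$, whence
\[
\|M_{f,r}-1\|_1\ge\widehat{K_r}(k)\,\widehat{f^2}(k)\ge a/4 .
\]
On the other hand, $M_{f,r}$ is bounded in $L^q$ by \eqref{eq:lossless}, so
convergence in probability would imply convergence in $L^1$. Thus (3) fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
We have $f(y)\ge\sqrt N/2$ on the ball $|y|\le1/(10R)$. If $|x|\le r/2$, then
$B_x(r)$ contains this ball, and so $M_{f,r}(x)\gg NT^{-d}$. By \eqref{eq:disc},
\[
\E|M_{f,r}-1|^k\gg r^d(NT^{-d})^k=n^{(k(d-2)-d)/2+o(1)}.\qedhere
\]
\end{proof}

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:doubling}]
Averaging over $u$ shows that $\omega_f(\delta)\gg\min(\delta,1)$. This settles
the case $K\delta\ge1/2$.

Let $K\delta<1/2$, and choose an orthonormal basis with $e_d=u$. If $\xi$ is a
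unit vector with $|\xi_d|\le K\delta$, then $|\xi_i|\ge1/(2\sqrt d)$ for some
$i<d$. So there is an integer $m$ with $|m|\le2\sqrt dK+1$ and
$|\xi_d-m\delta\xi_i|\le\delta$. The vector $e_d-m\delta e_i$ has length at
least $1$, and hence $\xi$ lies in the band of half-width $\delta$ orthogonal to
it. The band of half-width $K\delta$ is therefore covered by $O(K)$ bands of
half-width $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maximal}]
Fix a Schwartz function $\psi$ with $\widehat\psi(0)=0$ and $\widehat\psi=1$ on
$\{1/4\le|k|\le1\}$. Put $\psi_H=H^d\psi(H\,\cdot)$, so that
$K_\rho*v=(K_\rho*\psi_H)*v$. We have
\[
K_\rho*\psi_H(y)=\int\big(K_\rho(y-w)-K_\rho(y)\big)\psi_H(w)\,dw ,
\]
and the integrand vanishes for $|w|<\big||y|-\rho\big|$. Thus
\[
|K_\rho*\psi_H(y)|\ll L(y):=\rho^{-d}\big(1+H\big||y|-\rho\big|\big)^{-d-1}.
\]
Since $\rho H\ge1$, we have $\int L\ll(\rho H)^{-1}$ and
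$L(y)\ll\rho^{-d}(1+|y|/\rho)^{-d-1}$. The second bound gives
$L*|v|^a\ll\mathfrak M|v|^a$. The lemma now follows from H\"older's inequality
\[
L*|v|\le\Big(\int L\Big)^{1-1/a}\big(L*|v|^a\big)^{1/a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:averaging}]
Let $1<a<\infty$. We first recall why the Fourier projection onto an affine
half-space, open or closed, has norm $O_a(1)$ on $L^a(\Tb^d)$. The half-space
splits the spectrum of a trigonometric polynomial into two finite sets, which
are strictly separated by a hyperplane. After a small perturbation, the same
splitting is given by $\{\ip kv\ge b\}$, with $v\in\Z^d$ primitive and
$b\in\Z$. An automorphism of $\Tb^d$ and a modulation turn this half-space into
$\{k_1\ge0\}$, and M.~Riesz's theorem applies in the first variable. Taking sums
and products, we find that the projection $\Pi_\tau$ onto $\Gamma_\tau$ has norm
$O_{a,m}(1)$ on $L^a(\Tb^d)$.

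For a family of functions $\mathbf v=(v_\tau)$, put
\[
S\mathbf v=\sum_\tau w_\tau\Pi_\tau v_\tau,\qquad
\|\mathbf v\|_{(a)}=\Big(\sum_\tau w_\tau\|v_\tau\|_a^a\Big)^{1/a}.
\]
The latter is the $L^a$-norm for the product of Lebesgue measure and the weights
$w_\tau$. Since $\sum_\tau w_\tau\le1$,
\[
\|S\mathbf v\|_a\ll\sum_\tau w_\tau\|v_\tau\|_a\le\|\mathbf v\|_{(a)} .
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\|S\mathbf v\|_2^2=\sum_{k\in\Z^d}\Big|\sum_{\tau:\,k\in\Gamma_\tau}w_\tau
\widehat{v_\tau}(k)\Big|^2\le\Omega\,\|\mathbf v\|_{(2)}^2 .
\]
Now define $a$ by
\[
\frac1q=\frac{1-2\theta}a+\frac{2\theta}2 .
\]
As $0<\theta<1-1/q<1/2$, we have $1<a<\infty$. The Riesz--Thorin theorem gives
$\|S\mathbf v\|_q\ll\Omega^\theta\|\mathbf v\|_{(q)}$. To finish, take
$v_\tau=h_\tau/w_\tau$. Then $S\mathbf v=\sum_\tau h_\tau$ and
$\|\mathbf v\|_{(q)}\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C}]
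Let $\Psi=\widehat{K_1}$, a real radial function with
$|\Psi(w)|\ll(1+|w|)^{-(d+1)/2}$. After complexification $C=QQ^*$, where
\[
Qh(y)=\int e(\ip y\xi)h(\xi)\,d\sigma(\xi)
\]
maps $L^2(\sigma)$ to $\mathcal H$. So $C$ has the same non-zero eigenvalues as
$Q^*Q$, whose kernel is $\Psi(T(\xi-\xi'))$.

Fix a unit vector $\xi_0$. By Schur's test, and since $d/2<d-1$,
\[
\|C\|_{\op}\le\int|\Psi(T(\xi-\xi_0))|\,d\sigma(\xi)
\ll\int(T|\xi-\xi_0|)^{-d/2}\,d\sigma(\xi)\ll T^{-d/2}=o(\sqrt V).
\]
Rescaling around $\xi_0$ and using dominated convergence, we get
\[
\|C\|_{\HS}^2=\int\Psi(T(\xi-\xi_0))^2\,d\sigma(\xi)
\sim\frac{T^{1-d}}{d\,v_d}\int_{\R^{d-1}}\Psi(w,0)^2\,dw .
\]
The function $\Psi(\cdot,0)$ is the Fourier transform on $\R^{d-1}$ of
$2v_d^{-1}(1-|y|^2)_+^{1/2}$. By Plancherel's theorem, the last integral equals
\[
\frac4{v_d^2}\int_{|y|\le1}(1-|y|^2)\,dy=\frac{8v_{d-1}}{(d+1)v_d^2}.
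\]
Hence $2\|C\|_{\HS}^2\sim\kappa_dT^{1-d}$.
\end{proof}

\end{document}
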